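\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lex}{\mathbb{L}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\Large A Dichotomy for Valued CSPs with Lexicographic Weights\\
and over Fair Valuation Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valued constraint satisfaction problems (VCSPs) were introduced with costs from
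an arbitrary totally ordered commutative monoid, whereas the VCSP dichotomy
theorem concerns rational costs. We prove a dichotomy for languages with
constants whose costs are lexicographically ordered rational vectors. It holds
for infinite languages of bounded arity and for an unbounded number of levels.
Such a problem can be tractable even though replacing the infinitesimals by
small real numbers always makes it NP-hard. From this result we derive a
dichotomy, again with constants, for every fair valuation structure whose order
is definable in Presburger arithmetic. We also show that scaling rational
weighted relations by real numbers preserves exact solvability, which answers a
question of Fulla and \v{Z}ivn\'y for rational languages.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a valued constraint satisfaction problem (VCSP) one assigns labels from a
finite domain to variables so as to minimise a sum of local costs. In the
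original formulation of Schiex, Fargier, and Verfaillie~\cite{SFV95}, the costs
come from a \emph{valuation structure}, a totally ordered commutative monoid.
This covers ordinary sums, sums truncated at a bound, bottleneck (fuzzy)
objectives, leximin objectives, and hierarchies of criteria. Cooper and
Schiex~\cite{CS04} isolated the \emph{fair} structures, in which a smaller cost
can be subtracted from a larger one, as the setting for soft constraint
propagation.

The complexity theory of the VCSP has been developed for one such structure,
the rationals with infinity. Boolean languages were classified
in~\cite{CCJK06} and finite-valued languages in~\cite{TZ16}. For general
languages, Kozik and Ochremiak~\cite{KO15} gave an algebraic condition for
NP-hardness, and Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR17} reduced all
remaining cases to the dichotomy for ordinary CSPs, which was then proved by
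Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. These results rest on the Galois
connection of Cohen et al.~\cite{CCCJZ13}. Fulla and \v{Z}ivn\'y~\cite{FZ16}
extended that connection to infinite languages and found that it is sensitive
to the choice of weights: it fails over the rationals and holds over the reals.
They were able to show that real scaling preserves tractability up to an
additive error, and left exact solvability open.

This paper asks how far the dichotomy itself depends on the weights. The main
obstacle is the presence of infinitesimals. A large multiple of a rational cost
can outweigh any other finite cost, and so a set of optimal solutions can be
used as a hard constraint. If the costs are vectors compared lexicographically,
no multiple of a second-level cost outweighs a first-level one. Moreover, the
second-level costs of individual constraints may form an NP-hard language while
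their sum is always easy to minimise over the first-level optima
(Example~\ref{ex:main}). Tractability is then a property of whole instances,
and it is not witnessed by a fractional polymorphism of the constraints.

\subsection*{Contributions}

Our main result (Theorem~\ref{thm:lex}) classifies all languages of bounded
arity with lexicographic rational costs, when instances are allowed to fix the
labels of variables. We associate with the language one infinite rational
language for each level, consisting of objective functions of whole instances.
If each of these satisfies the usual tractability condition, a single
polynomial-time algorithm solves the problem. Otherwise it is NP-hard.

The difficulty lies in the algorithm, which sees only the individual
constraints while the hypothesis concerns only their sums. We bridge the two by
turning a point of the linear programming relaxation into a family of
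assignments of a finite cover of the instance. We then attach gadgets that make
these assignments optimal at all earlier levels, and apply the theorem
of~\cite{KKR17} to the resulting instance regarded as a single constraint. The
correspondence between points of the relaxation and assignments of covers is
known from coding theory~\cite{VK05}, and the use of the symmetric group is
modelled on the use of symmetric fractional polymorphisms in~\cite{KTZ15}.

We then show that a language over a fair valuation structure splits into
finitely many lexicographic languages. This gives a dichotomy for all fair
structures with a Presburger-definable order (Theorem~\ref{thm:fair}),
including all the examples in the first paragraph. Finally, we settle the
question on exact real scaling for rational languages
(Theorem~\ref{thm:scaling}).

These results fall short of a classification for all valuation structures. Both
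dichotomies assume constants, neither covers irrational ratios between costs on
the same level, and we do not treat monoids that are not fair. We also do not
show that our criterion is decidable.

\section{Background}\label{sec:background}

\subsection{Valued CSPs}

We fix a finite domain $D$ with $|D|\ge2$.

\begin{definition}
A \emph{totally ordered commutative monoid} is a commutative monoid $(S,+,0)$
with a total order such that $\alpha\le\beta$ implies
$\alpha+\delta\le\beta+\delta$. An $r$-ary \emph{weighted relation} over $S$ is
a map $\gamma:D^r\to S$, and a \emph{language} is a set of weighted relations.
\end{definition}

\begin{definition}
An instance $I$ of $\VCSP(\Gamma)$ has a finite set $V$ of variables and a
finite set of constraints. Each constraint $c$ has a weighted relation
$\gamma_c\in\Gamma$, given by its table, a scope $\tup{x}_c$ of variables, and
a positive integer multiplicity $w_c$, given in binary. The task is to find
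$\sigma:V\to D$ that minimises
\[
 I(\sigma)=\sum_c w_c\,\gamma_c(\sigma(\tup{x}_c))\,.
\]
In the problem \emph{with constants}, $\VCSP^{c}(\Gamma)$, the instance may
also \emph{pin} some variables to prescribed labels, and only assignments that
respect the pins are considered.
\end{definition}

Weighted relations over $\Q\cup\{\infty\}$ are called \emph{rational}. For such
a $\gamma$, we write $\Feas(\gamma)$ for the set of tuples of finite value and
$\Opt(\gamma)$ for the set of tuples in $\Feas(\gamma)$ of minimum value. A
relation is identified with the function equal to $0$ on it and to $\infty$
elsewhere. The \emph{constant relations} are the unary relations $\{a\}$,
$a\in D$.

\begin{definition}
Let $\Lex$ be the group of rational sequences $(\alpha_1,\alpha_2,\dots)$ with
finitely many non-zero entries, ordered lexicographically with $\alpha_1$ most
significant. A \emph{lexicographic language} is a language over
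$\Lex\cup\{\infty\}$. An element of $\Lex$ is encoded by listing its entries up
to the last non-zero one.
\end{definition}

For rational and lexicographic languages, an assignment is \emph{feasible} if it
respects the pins and has finite cost. If there is no feasible assignment, an
algorithm is only required to say so.

\subsection{Fractional polymorphisms and linear programming}

Operations on $D$ are applied to tuples coordinatewise. An operation $f$ of
arity $k\ge2$ is \emph{cyclic} if
$f(x_1,\dots,x_k)=f(x_2,\dots,x_k,x_1)$ identically.

\begin{definition}
A \emph{fractional polymorphism} of a rational language $\Delta$ is a
probability distribution $\omega$ on $k$-ary operations such that
\[
 \mathbb{E}_{f\sim\omega}\,\gamma(f(\tup{y}_1,\dots,\tup{y}_k))
 \le\frac1k\sum_{i=1}^k\gamma(\tup{y}_i)
\]
for all $\gamma\in\Delta$ and $\tup{y}_1,\dots,\tup{y}_k\in\Feas(\gamma)$. It
is \emph{cyclic} if every operation in its support is cyclic.
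\end{definition}

It is immediate that every operation in the support of $\omega$ preserves
$\Feas(\gamma)$ and $\Opt(\gamma)$ for all $\gamma\in\Delta$, and that $\omega$
remains a fractional polymorphism when the equality relation is added to
$\Delta$.

\begin{definition}
Let $I$ be a rational or lexicographic instance. The polytope $P(I)$ consists of
all families $\mu$ of probability distributions, one distribution $\mu_x$ on $D$
for each variable $x$ and one distribution $\mu_c$ on the finite-valued tuples
of $\gamma_c$ for each constraint $c$, such that:
\begin{itemize}
\item the $i$th marginal of $\mu_c$ is $\mu_x$, where $x$ is the $i$th entry of
$\tup{x}_c$;
\item if $x$ is pinned to $a$, then $\mu_x(a)=1$.
\end{itemize}
The \emph{value} of $\mu$ is
$\ell(\mu)=\sum_c w_c\sum_{\tup{y}}\mu_c(\tup{y})\gamma_c(\tup{y})$.
\end{definition}

The integral points of $P(I)$ are the feasible assignments, and we identify the
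two. We use the following three published results.

\begin{theorem}[\cite{KO15}; see also \cite{KKR17}]\label{thm:KO}
Let $\Delta$ be a finite rational language containing the constant relations.
If $\Delta$ has no cyclic fractional polymorphism, then $\VCSP(\Delta)$ is
NP-hard.
\end{theorem}

\begin{theorem}[\cite{KKR17}]\label{thm:KKR}
Let $\Delta$ be a rational language with a cyclic fractional polymorphism, and
let $H$ be an instance of $\VCSP(\Delta)$. Suppose that $\mu\in P(H)$ and that,
for every variable $x$ and every $a\in\supp(\mu_x)$, some feasible assignment of
$H$ maps $x$ to $a$. Then $\ell(\mu)\ge\min_\sigma H(\sigma)$.
\end{theorem}

\begin{theorem}[\cite{Bul17,Zhu20}]\label{thm:BZ}
Let $\mathcal R$ be a finite set of relations that contains the constant
relations and is preserved by a cyclic operation. Then the CSP over
$\mathcal R$ can be solved in polynomial time.
\end{theorem}

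\section{Results}\label{sec:results}

Let $\Gamma$ be a lexicographic language and $I$ an instance of
$\VCSP^c(\Gamma)$. For a feasible assignment $\sigma$, let $I_t(\sigma)$ be the
$t$th entry of $I(\sigma)$. Let $\Opt_0(I)$ be the set of feasible assignments.
For $t\ge1$, let $\Opt_t(I)$ be the set of minimisers of $I_t$ on
$\Opt_{t-1}(I)$. If all costs in $I$ vanish beyond level $m$, then $\Opt_m(I)$
is the set of optimal assignments.

\begin{definition}
For $t\ge1$ and an instance $I$ with variables $V$, define the rational weighted
relation $I^{[t]}$ of arity $|V|$ by
\[
 I^{[t]}(\sigma)=
 \begin{cases}
  I_t(\sigma)&\text{if }\sigma\in\Opt_{t-1}(I),\\
  \infty&\text{otherwise.}
 \end{cases}
\]
The \emph{level language} $\Gamma^{[t]}$ is the set of all $I^{[t]}$, where $I$
ranges over the feasible instances of $\VCSP^c(\Gamma)$. We say that $\Gamma$ is
\emph{levelwise cyclic} if, for every $t\ge1$, every finite subset of
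$\Gamma^{[t]}$ has a cyclic fractional polymorphism.
\end{definition}

Every level language contains the constant relations, which come from instances
with one pinned variable and no constraints.

\begin{theorem}[Main]\label{thm:lex}
Let $\Gamma$ be a lexicographic language of bounded arity, finite or infinite.
\begin{enumerate}
\item If $\Gamma$ is levelwise cyclic, then $\VCSP^c(\Gamma)$ can be solved in
polynomial time.
\item Otherwise $\VCSP^c(\Gamma')$ is NP-hard for some finite
$\Gamma'\subseteq\Gamma$.
\end{enumerate}
\end{theorem}

In part~(1) there is one algorithm for the whole of $\Gamma$, and the number of
levels is part of the input. The next example shows that the two obvious
reductions to the rational dichotomy both fail.

\begin{example}\label{ex:main}
Let $D=\{0,1\}$, and let $\Gamma$ consist of
\[
 \delta(x,y)=(0,\,xy),\qquad u(x)=(x,\,-x),\qquad v(x)=(-x,\,x).
\]
The problem $\VCSP^c(\Gamma)$ is easy. If an unpinned variable has different
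total multiplicities of $u$ and $v$, the first level determines its label.
Otherwise its unary costs cancel, and label $0$ is optimal because $\delta$ is
monotone.

Suppose we replace each cost $(\alpha_1,\alpha_2)$ by
$\alpha_1+\epsilon\alpha_2$, for some $0<\epsilon<1$. We obtain positive
multiples of $xy$ and $-x$, which encode the maximum independent set problem.

Suppose instead that we solve the first level, delete all tuples that occur in
no first-level optimum, and keep only the second entries. When $u$ and $v$ occur
equally often at each variable, nothing is deleted. The remaining language
$\{xy,-x,x\}$ is again NP-hard.
\end{example}

We next turn to monoids that need not be cancellative.

\begin{definition}
A totally ordered commutative monoid $S$ is \emph{fair} if, for all
$\alpha,\beta\in S$, we have $\alpha\le\beta$ exactly when $\alpha+\delta=\beta$
for some $\delta\in S$.

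Let $\Gamma$ be a finite language over $S$ whose weighted relations take the
values $s_1,\dots,s_k$, and put $\varphi(p)=\sum_j p_js_j$ for $p\in\N^k$. We
call $\Gamma$ \emph{definable} if the relation $\varphi(p)\le\varphi(q)$ is
definable in Presburger arithmetic. Equivalently, it is a Boolean combination of
linear inequalities and congruences with integer coefficients.
\end{definition}

Cooper and Schiex~\cite{CS04} also require a largest such $\delta$, which we do
not need. The following monoids are fair, and all finite languages over them are
definable: the non-negative elements of $\Q\cup\{\infty\}$ or of
$\Lex\cup\{\infty\}$, the set $\{0,\dots,K\}$ with truncated addition, and any
chain with a least element under $\max$. Leximin costs embed in the
lexicographic monoid.

\begin{theorem}\label{thm:fair}
For every finite definable language $\Gamma$ over a fair monoid, there is a
finite family $(\Gamma_a)_{a\in\mathcal A}$ of finite lexicographic languages
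with the following property. If every $\Gamma_a$ is levelwise cyclic, then
$\VCSP^c(\Gamma)$ can be solved in polynomial time. Otherwise
$\VCSP^c(\Gamma)$ is NP-hard.
\end{theorem}

The family is constructed in Section~\ref{sec:fair}. Our last result needs no
constants. As in~\cite{FZ16}, arithmetic operations and comparisons on reals
take unit time, and $0\cdot\infty=\infty$.

\begin{theorem}\label{thm:scaling}
Let $\Gamma$ be a finite rational language, and let $\Gamma'$ be a finite set of
non-negative real multiples of members of $\Gamma$. In polynomial time, any
instance $I$ of $\VCSP(\Gamma')$ can be transformed into an instance $I'$ of
$\VCSP(\Gamma)$ with the same feasible assignments, such that every optimal
assignment of $I'$ is optimal for $I$. Here all multiplicities, in both $I$ and
$I'$, are written in unary.
\end{theorem}

\section{Proof of Theorem~\ref{thm:lex}}\label{sec:lex}

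Section~\ref{sub:hard} proves hardness. Section~\ref{sub:covers} constructs the
covers, Section~\ref{sub:main} uses them to show that a sequence of linear
programs is exact, and Section~\ref{sub:alg} gives the algorithm.

\subsection{Hardness}\label{sub:hard}

\begin{proof}[Proof of Theorem~\ref{thm:lex}\,(2)]
For some $t$, a finite set $\Delta\subseteq\Gamma^{[t]}$ has no cyclic
fractional polymorphism. We may assume that $\Delta$ contains the constant
relations, so $\VCSP(\Delta)$ is NP-hard by Theorem~\ref{thm:KO}. For each
member of $\Delta$ fix an instance $I$ that defines it. Together these instances
use a finite set $\Gamma'\subseteq\Gamma$.

Let $H$ be an instance of $\VCSP(\Delta)$. Replace each constraint
$I^{[t]}(\tup{x})$ by a copy of $I$ on the variables $\tup{x}$, with its
multiplicities scaled by that of the constraint. If two copies pin a variable to
different labels, then $H$ is infeasible. Otherwise we obtain an instance
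$\widehat H$ of $\VCSP^c(\Gamma')$.

Suppose that $H$ has a feasible assignment $\tau$. Then $\tau$ restricts to a
member of $\Opt_{t-1}(I)$ on every copy. We claim that, for $s\le t-1$, the set
$\Opt_s(\widehat H)$ consists of the assignments that restrict to a member of
$\Opt_s(I)$ on every copy. This is clear for $s=0$. If it holds for $s-1$, then
on $\Opt_{s-1}(\widehat H)$ each copy contributes at least its own minimum at
level $s$. The assignment $\tau$ attains all these minima simultaneously, so the
claim holds for $s$.

Thus $\Opt_{t-1}(\widehat H)$ is the feasible set of $H$, and on this set
$\widehat H_t=H$. Every optimal assignment of $\widehat H$ is therefore optimal
for $H$. We can solve $H$ by solving $\widehat H$ and checking whether the
answer is feasible for $H$.
\end{proof}

\subsection{Covers}\label{sub:covers}

Let $I$ be a lexicographic instance with variables $V$, and let $\mu$ be a
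rational point of $P(I)$. Let $N$ be a common denominator of the entries of
$\mu$, and let $G$ be the group of permutations of $[N]=\{1,\dots,N\}$.

For each variable $x$, choose $\alpha_x:[N]\to D$ that takes each label $a$
exactly $N\mu_x(a)$ times. For each constraint $c$, with scope
$(x_1,\dots,x_r)$, choose a list $\tup{y}_c^1,\dots,\tup{y}_c^N$ that contains
each tuple $\tup{y}$ exactly $N\mu_c(\tup{y})$ times. The marginal conditions
give permutations $\pi_{c,1},\dots,\pi_{c,r}\in G$ with
\begin{equation}\label{eq:perm}
 \alpha_{x_i}(\pi_{c,i}(n))=\tup{y}_c^n[i]\qquad(n\in[N],\ 1\le i\le r).
\end{equation}

The \emph{cover} $\widetilde I$ has variables $V\times G$, and $(x,g)$ is pinned
in the same way as $x$. For each constraint $c$ and each $g\in G$, it has a
constraint $(c,g)$ with weighted relation $\gamma_c$, multiplicity $w_c$, and
scope
\[
 \bigl((x_1,\pi_{c,1}\circ g),\dots,(x_r,\pi_{c,r}\circ g)\bigr).
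\]
The cover is used only in the analysis, so its size is irrelevant.

For a feasible assignment $\tau$ of $\widetilde I$, let $\nu(\tau)_x$ be the
distribution of $\tau(x,g)$ for uniformly random $g\in G$. Likewise, let
$\nu(\tau)_c$ be the distribution of the tuple that $\tau$ assigns to the scope
of $(c,g)$. Finally, for $n\in[N]$ define an assignment $\sigma^n$ by
$\sigma^n(x,g)=\alpha_x(g(n))$.

\begin{lemma}\label{lem:cover}
The following statements hold.
\begin{enumerate}
\item If $\tau$ is feasible for $\widetilde I$, then $\nu(\tau)\in P(I)$ and
$\widetilde I(\tau)=|G|\,\ell(\nu(\tau))$.
\item If in addition $\tau(x,g)=\sigma(x)$ for all $x$ and $g$, then
$\nu(\tau)$ is the integral point $\sigma$.
\item Each $\sigma^n$ is feasible, and $\nu(\sigma^n)=\mu$.
\item For each variable $(x,g)$, the label $\sigma^n(x,g)$ has distribution
$\mu_x$ when $n\in[N]$ is uniformly random.
\end{enumerate}
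\end{lemma}

\begin{proof}
The map $g\mapsto\pi_{c,i}\circ g$ is a bijection of $G$. Hence $\nu(\tau)$
satisfies the marginal conditions, and (1) follows. Part (2) is immediate.

By~\eqref{eq:perm}, the assignment $\sigma^n$ gives the scope of $(c,g)$ the
tuple $\tup{y}_c^{g(n)}$. The index $g(n)$ is uniform in $[N]$ both when $n$ is
fixed and $g$ is uniform, and when $g$ is fixed and $n$ is uniform. These two
observations give (3) and (4) respectively.
\end{proof}

\subsection{Main Lemma}\label{sub:main}

Let $I$ be a feasible instance. Write $\ell_t$ for the $t$th entry of $\ell$.
For $t\ge1$, let $v_t=v_t(I)$ be the minimum of $I_t$ on $\Opt_{t-1}(I)$. For
$t\ge0$, put
\[
 D_x^t=\{\sigma(x)\mid\sigma\in\Opt_t(I)\}.
\]
For $t\ge1$, define the rational polytope
\begin{equation}\label{eq:Q}
 Q_t=Q_t(I)=\bigl\{\mu\in P(I)\ \big|\
 \supp(\mu_x)\subseteq D_x^{t-1}\text{ for all }x,\ \
 \ell_s(\mu)=v_s\text{ for all }s<t\bigr\}.
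\end{equation}
Then $Q_1\supseteq Q_2\supseteq\cdots$, and the integral points of $Q_t$ are
exactly the members of $\Opt_{t-1}(I)$.

\begin{lemma}\label{lem:exact}
If $\Gamma$ is levelwise cyclic, then for every feasible instance $I$ of
$\VCSP^c(\Gamma)$ and every $t\ge1$, the minimum of $\ell_t$ on $Q_t$ is $v_t$.
\end{lemma}

\begin{proof}
We use induction on $t$. An integral point attains $v_t$, so it suffices to
prove $\ell_t(\mu)\ge v_t$ for each rational $\mu\in Q_t$. Fix such a point, and
let $\widetilde I$, $G$, and $\sigma^1,\dots,\sigma^N$ be as in
Section~\ref{sub:covers}.

Let $M$ be a positive integer. We build an instance $K$ from $\widetilde I$ in
two steps. First, multiply all multiplicities by $M$. Second, for every variable
$(x,g)$, attach a copy of $I$ in which $x$ is identified with $(x,g)$ and all
other variables are fresh. There are $C=|V||G|$ attached copies. For a feasible
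assignment $\tau$ of $K$, we write $\nu(\tau)$ for the point of $P(I)$ given by
its restriction to $\widetilde I$.

Every label $\sigma^n(x,g)$ lies in $\supp(\mu_x)\subseteq D_x^{t-1}$. We can
therefore extend $\sigma^n$ to an assignment $\tau^n$ of $K$ that restricts to a
member of $\Opt_{t-1}(I)$ on every attached copy.

\medskip\noindent
\emph{Claim.} For $0\le s\le t-1$, the set $\Opt_s(K)$ consists of the feasible
assignments $\tau$ that restrict to a member of $\Opt_s(I)$ on every attached
copy and satisfy $\nu(\tau)\in Q_{s+1}$. In particular, it contains every
$\tau^n$.

\medskip
The last sentence follows from the first, since
$\nu(\tau^n)=\mu\in Q_t\subseteq Q_{s+1}$. We prove the first by induction on
$s$. If $\tau$ is feasible, the copy attached at $(x,g)$ forces
$\tau(x,g)\in D_x^0$, and hence $\nu(\tau)\in Q_1$. This proves the case $s=0$.

Let $1\le s\le t-1$ and $\tau\in\Opt_{s-1}(K)$. Each attached copy contributes
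at least $v_s$ at level $s$. Since $\nu(\tau)\in Q_s$, the lemma for level $s$
gives $\ell_s(\nu(\tau))\ge v_s$. Therefore
\[
 K_s(\tau)\ge(M|G|+C)\,v_s\,.
\]
Equality holds exactly when $\ell_s(\nu(\tau))=v_s$ and $\tau$ restricts to a
member of $\Opt_s(I)$ on every attached copy. The latter condition forces
$\tau(x,g)\in D_x^s$, so the two conditions together are those stated in the
claim. The assignment $\tau^1\in\Opt_{s-1}(K)$ attains equality. This proves the
claim.

\medskip
Now let $H$ be the following rational instance on the variables of $K$. It has
one constraint with weighted relation $K^{[t]}$, applied to all variables. It
also has an equality constraint between $(x,g)$ and $(x,g')$ for all $x\in V$
and distinct $g,g'\in G$. Since $K^{[t]}\in\Gamma^{[t]}$, the language of $H$
has a cyclic fractional polymorphism.

We first bound the optimum of $H$ from below. Let $\tau$ be feasible for $H$. By
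the claim and Lemma~\ref{lem:cover}\,(2), $\nu(\tau)$ is an integral point of
$Q_t$, and hence a member of $\Opt_{t-1}(I)$. The restrictions of $\tau$ to the
attached copies also lie in $\Opt_{t-1}(I)$. Thus
\begin{equation}\label{eq:lower}
 H(\tau)\ge(M|G|+C)\,v_t\,.
\end{equation}

Next we exhibit a point of $P(H)$. Choose $n\in[N]$ uniformly at random. Give
the constraint $K^{[t]}$ the distribution of $\tau^n$, and give each variable
the corresponding marginal. By the claim, all $\tau^n$ lie in $\Feas(K^{[t]})$.
By Lemma~\ref{lem:cover}\,(4), both $(x,g)$ and $(x,g')$ have marginal $\mu_x$.
We can therefore give their equality constraint the distribution of $(a,a)$ with
$a\sim\mu_x$. The value of the resulting point is at most
\begin{equation}\label{eq:upper}
 M|G|\,\ell_t(\mu)+CW,
\end{equation}
where $W$ is the maximum of $I_t$ on $\Opt_{t-1}(I)$.

This point satisfies the support condition of Theorem~\ref{thm:KKR}. Indeed,
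each variable of $K$ is a copy of some $y\in V$, and every $\tau^n$ gives it a
label $a\in D_y^{t-1}$. Choose $\sigma\in\Opt_{t-1}(I)$ with $\sigma(y)=a$, and
give every copy of every variable $z\in V$ the label $\sigma(z)$. By the claim,
this assignment is feasible for $H$.

Theorem~\ref{thm:KKR}, together with \eqref{eq:lower} and \eqref{eq:upper},
now gives
\[
 (M|G|+C)\,v_t\le M|G|\,\ell_t(\mu)+CW\,.
\]
The quantities $|G|$, $C$, and $W$ do not depend on $M$. Dividing by $M|G|$ and
letting $M\to\infty$, we obtain $v_t\le\ell_t(\mu)$.
\end{proof}

\subsection{The Algorithm}\label{sub:alg}

Assume that $\Gamma$ is levelwise cyclic and that its arities are at most $r$.
Variables that occur in no constraint can be labelled separately, so we assume
that the input has none. For a constraint $c$ of $I$, let
\[
 \rho_c^t=\{\sigma(\tup{x}_c)\mid\sigma\in\Opt_t(I)\}.
\]
The next two lemmas show that each $\Opt_t(I)$ is the solution set of a
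tractable CSP instance.

\begin{lemma}\label{lem:local}
Let $I$ be feasible. An assignment $\sigma$ belongs to $\Opt_t(I)$ if and only
if $\sigma(\tup{x}_c)\in\rho_c^t$ for every constraint $c$.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. The polytope $Q_1$ is obtained from $P(I)$ by
setting some coordinates to zero. The polytope $Q_{s+1}$ is obtained from $Q_s$
by setting some coordinates to zero and imposing $\ell_s=v_s$, which defines a
face by Lemma~\ref{lem:exact}. Hence $Q_{t+1}$ is a face of $P(I)$. The only
inequalities in the definition of $P(I)$ are non-negativity constraints, so each
of its non-empty faces is defined by setting some set of coordinates to zero.

Suppose that $\sigma(\tup{x}_c)\in\rho_c^t$ for every $c$. As every variable
occurs in a constraint, $\sigma$ is feasible, and every non-zero coordinate of
the point $\sigma$ is non-zero at some member of
$\Opt_t(I)\subseteq Q_{t+1}$. Thus $\sigma\in Q_{t+1}$, and so
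$\sigma\in\Opt_t(I)$.
\end{proof}

Let $\mathcal R_t$ be the set of all projections of the relations $\Opt_t(I)$
onto lists of at most $r$ variables, where $I$ ranges over the feasible
instances of $\VCSP^c(\Gamma)$. This is a finite set of relations, and it
contains the constant relations.

\begin{lemma}\label{lem:crisp}
For every $t\ge0$, the set $\mathcal R_t$ is preserved by a cyclic operation.
\end{lemma}

\begin{proof}
Choose one defining instance for each member of $\mathcal R_t$, and let
$t'=\max(t,1)$. The corresponding weighted relations $I^{[t']}$ form a finite
subset of $\Gamma^{[t']}$, which has a cyclic fractional polymorphism. Any
operation in its support preserves $\Opt(I^{[t']})$ and $\Feas(I^{[t']})$. The
first of these is $\Opt_t(I)$ if $t\ge1$, and the second is $\Opt_0(I)$ if
$t=0$. The operation therefore preserves all projections of $\Opt_t(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}\,(1)]
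There are only finitely many sets of relations on $D$ of arity at most $r$. By
Lemma~\ref{lem:crisp} and Theorem~\ref{thm:BZ}, a single polynomial-time
procedure therefore solves all CSP instances whose relations lie in a common
$\mathcal R_t$. By fixing labels, it can also find a solution and compute the
set of labels that each variable takes in solutions.

Let $I$ be the input, and let $m$ be the last level at which it has a non-zero
cost. For $t=0,\dots,m$ we compute a CSP instance $\Phi_t$ over $\mathcal R_t$
whose solution set is $\Opt_t(I)$, together with $v_1,\dots,v_t$.

The instance $\Phi_0$ consists of the pins and the sets of finite-valued tuples
of the constraints. If one of these sets is empty, then $I$ is infeasible.
Otherwise each of them lies in $\mathcal R_0$, being $\Opt_0$ of an instance
with a single constraint. We solve $\Phi_0$ and stop if it has no solution.

Suppose that $\Phi_{t-1}$ and $v_1,\dots,v_{t-1}$ are known. Let $I'$ be either
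$I$ itself or $I$ with the scope of one constraint pinned to a given tuple.
Using $\Phi_{t-1}$, we test whether some member of $\Opt_{t-1}(I)$ respects the
pins of $I'$. If so, then $v_s(I')=v_s(I)$ for all $s<t$, and $\Opt_{t-1}(I')$
is the solution set of $\Phi_{t-1}$ with these pins added. We can thus compute
the sets $D_x^{t-1}$ for $I'$ and write down the polytope $Q_t(I')$
from~\eqref{eq:Q}. By Lemma~\ref{lem:exact}, one linear program gives
$v_t(I')$.

A tuple belongs to $\rho_c^t$ exactly when the corresponding instance $I'$
passes the test and satisfies $v_t(I')=v_t(I)$. So we obtain all the relations
$\rho_c^t$, and by Lemma~\ref{lem:local} they form a suitable instance $\Phi_t$.

Finally, we output a solution of $\Phi_m$. Each of the $m$ rounds solves
polynomially many CSP instances and linear programs. Every $v_t$ is the cost of
an assignment at level $t$, so all numbers involved have polynomial size.
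\end{proof}

\section{Fair Valuation Structures}\label{sec:fair}

Let $\Gamma$ be a finite definable language over a fair monoid $S$, with values
$s_1,\dots,s_k$. The \emph{profile} of an assignment is the vector $p\in\N^k$
whose $j$th entry counts, with multiplicity, the constraints that take the value
$s_j$. The cost of the assignment is then $\varphi(p)$. Let $e_j$ be the $j$th
unit vector, and for $J\subseteq[k]$ let $\N^J$ be the set of vectors in $\N^k$
supported on $J$.

For $a\in\N^k$, define a congruence $\equiv_a$ on the monoid $\N^k$ by
\[
 p\equiv_a q\iff\varphi(a+p)=\varphi(a+q).
\]
The congruence $\equiv_a$ is contained in $\equiv_{a+e_j}$. Let $J(a)$ be the
set of $j$ for which the two are equal. These are the values that can be
cancelled once a cost of $\varphi(a)$ has been paid. Cancelling one unit vector
at a time shows that $\equiv_{a+b}$ equals $\equiv_a$ for all $b\in\N^{J(a)}$.
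As the order is total and addition is monotone, it follows that
\begin{equation}\label{eq:cancel}
 \varphi(a+p)\le\varphi(a+q)\iff\varphi(a+b+p)\le\varphi(a+b+q)
\end{equation}
for all $p,q\in\N^k$ and $b\in\N^{J(a)}$.

\begin{lemma}\label{lem:regimes}
There is a finite set $\mathcal A\subseteq\N^k$ such that
$\N^k=\bigcup_{a\in\mathcal A}\bigl(a+\N^{J(a)}\bigr)$.
\end{lemma}

\begin{proof}
Consider the tree with root $0$ in which the children of $a$ are the vectors
$a+e_j$ with $j\notin J(a)$. The congruences $\equiv_a$ increase strictly along
each branch. By R\'edei's theorem~\cite{Red65}, every congruence on $\N^k$ is
finitely generated, so there is no infinite increasing chain of them. By
K\H{o}nig's lemma the tree is finite. Let $\mathcal A$ be its set of nodes.

Given $p\in\N^k$, start at the root and move from $a$ to $a+e_j$ as long as some
$j\notin J(a)$ has $p_j>a_j$. This keeps $a\le p$ coordinatewise, and it ends at
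a node with $p-a\in\N^{J(a)}$.
\end{proof}

Fairness is used only in the next lemma. It says that the values which cannot be
cancelled behave like $\infty$.

\begin{lemma}\label{lem:infinite}
If $q\in\N^{J(a)}$ and $p\in\N^k\setminus\N^{J(a)}$, then
$\varphi(a+q)<\varphi(a+p)$.
\end{lemma}

\begin{proof}
Suppose not, and choose $j\notin J(a)$ with $p_j>0$. By fairness,
$\varphi(a+e_j)\le\varphi(a+p)\le\varphi(a+q)$, and so
$\varphi(a+e_j)+\delta=\varphi(a+q)$ for some $\delta\in S$. Adding $\delta$ to
both sides of an equality shows that $\equiv_{a+e_j}$ is contained in
$\equiv_{a+q}$. The latter equals $\equiv_a$, so $j\in J(a)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
For every $a\in\N^k$ there is an additive map $\lambda_a:\Z^{J(a)}\to\Lex$ such
that, for all $p,q\in\N^{J(a)}$,
\[
 \varphi(a+p)\le\varphi(a+q)\iff\lambda_a(p)\le\lambda_a(q).
\]
\end{lemma}

\begin{proof}
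Let $T$ be the set of differences $q-p$ with $p,q\in\N^{J(a)}$ and
$\varphi(a+p)\le\varphi(a+q)$. By~\eqref{eq:cancel}, membership in $T$ does not
depend on how a vector is written as a difference. The set $T$ is closed under
addition, satisfies $T\cup-T=\Z^{J(a)}$, and is Presburger-definable. It thus
defines a translation-invariant total preorder on $\Z^{J(a)}$.

We show by induction on rank that the restriction of this preorder to any
subgroup $L$ is induced by an additive map to $\Lex$. If the restriction is
trivial, take the zero map. Otherwise, by the standard description of orders on
$\Z^n$~\cite{Rob85}, there is a non-zero real linear functional $f$ on
$L\otimes\mathbb R$ such that $f(u)>0$ implies $u\in T\setminus(-T)$ for all
$u\in L$.

We claim that $f$ is a positive multiple of a rational functional. This is clear
if $L$ has rank one. Otherwise choose coordinates on $L$, and write $T\cap L$ as
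a Boolean combination of inequalities $\inn{h_i}{u}\ge\beta_i$, with non-zero
integer vectors $h_i$, and of congruences modulo some $M$. Suppose that $\ker f$
is none of the hyperplanes $h_i^\perp$. Then some point of $\ker f$ lies on none
of them. Close to it there are rational points $u^+$ and $u^-$ with
$f(u^+)>0>f(u^-)$ at which every $\inn{h_i}{\cdot}$ has the same non-zero sign.
Suitable large positive multiples of $u^+$ and $u^-$ lie in $ML$ and satisfy the
same inequalities and congruences. But the first belongs to $T$ and the second
does not, a contradiction. This proves the claim, and we may take $f$ to be
rational.

The subgroup $L\cap\ker f$ has smaller rank. Take the map given by induction for
this subgroup, extend it to a rational linear map on $L$, and prepend $f$ as the
most significant entry. The result induces the preorder on $L$.
\end{proof}

For $a\in\mathcal A$, let $\Gamma_a$ be the lexicographic language obtained from
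$\Gamma$ by replacing each value $s_j$ with $\lambda_a(e_j)$ if $j\in J(a)$, and
with $\infty$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Suppose first that some $\Gamma_a$ is not levelwise cyclic. Then
$\VCSP^c(\Gamma_a)$ is NP-hard by Theorem~\ref{thm:lex}. Given an instance $H$
of this problem, replace its weighted relations by corresponding members of
$\Gamma$. For each $j$ with $a_j>0$, add a constraint of multiplicity $a_j$ on
fresh variables, pinned to a tuple on which it takes the value $s_j$. An
assignment with profile $p$ on the original constraints now has cost
$\varphi(a+p)$. If $H$ is feasible, Lemmas~\ref{lem:infinite}
and~\ref{lem:linear} show that every optimal assignment of the new instance is
optimal for $H$. Hence $\VCSP^c(\Gamma)$ is NP-hard.

Now suppose that every $\Gamma_a$ is levelwise cyclic, and let $I$ be an
instance of $\VCSP^c(\Gamma)$. Regard a constraint of multiplicity $w$ as $w$
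identical occurrences. For each $a\in\mathcal A$, consider all ways of selecting
$a_1+\dots+a_k$ occurrences and a tuple for each, such that the selected values
have profile $a$ and the tuples are consistent with each other and with the
pins. Identical occurrences need not be distinguished, so there are polynomially
many selections.

For each selection, pin the scopes to the selected tuples and remove the
selected occurrences. Solve what remains as an instance of $\VCSP^c(\Gamma_a)$,
using Theorem~\ref{thm:lex}. Among all the assignments found, return one of
least cost in $I$. Costs can be compared in polynomial time because $\Gamma$ is
definable.

To see that this is correct, let $\sigma^*$ be optimal for $I$. By
Lemma~\ref{lem:regimes}, its profile is $a+q$ for some $a\in\mathcal A$ and
$q\in\N^{J(a)}$. Some selection for this $a$ agrees with $\sigma^*$. The
remaining instance is then feasible, and the assignment found for it has a
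profile $p\in\N^{J(a)}$ with $\lambda_a(p)\le\lambda_a(q)$. By
Lemma~\ref{lem:linear}, its cost in $I$ is
$\varphi(a+p)\le\varphi(a+q)=I(\sigma^*)$.
\end{proof}

\section{Exact Real Scaling}\label{sec:scaling}

The difficulty noted in~\cite{FZ16} is that two assignments can have very close
costs, so an approximation of the scaling factors may have to be very precise.
For a rational language we do not need to approximate the factors at all. It is
enough to reproduce the comparisons they induce. This idea is due to Frank and
Tardos~\cite{FT87}; in fixed dimension it takes an elementary form.

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Write $\Gamma'=\{c_1\gamma_1,\dots,c_k\gamma_k\}$ with $\gamma_j\in\Gamma$, and
let $c=(c_1,\dots,c_k)$. After multiplying all weighted relations by a common
positive integer, we may assume that their finite values are integers.

For a feasible assignment $\sigma$ of $I$, let $u_j(\sigma)$ be the sum of the
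values of $\gamma_j$ over all occurrences of constraints that use $c_j\gamma_j$.
Then $I(\sigma)=\inn{c}{u(\sigma)}$. There is an integer $B\ge1$, linear in the
size of $I$, such that every difference $u(\sigma)-u(\tau)$ lies in
$Z=\{-B,\dots,B\}^k$. Consider the following system in the unknown
$w\in\mathbb R^k$:
\begin{align*}
 \inn{w}{z}&\ge1&&\text{for all }z\in Z\text{ with }\inn{c}{z}>0,\\
 \inn{w}{z}&=0&&\text{for all }z\in Z\text{ with }\inn{c}{z}=0.
\end{align*}
A large multiple of $c$ is a solution. Since $Z$ contains the unit vectors, all
solutions are non-negative, and so the solution polyhedron has a vertex. By
Cramer's rule, a positive integer multiple of this vertex is an integer solution
with entries at most $k!B^k$. As $k$ is fixed, exhaustive search finds such a
solution $w$ in polynomial time.

Put $w_j'=(kB+1)w_j+1$. Obtain $I'$ by replacing each occurrence of a constraint
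$c_j\gamma_j$ with $w_j'$ occurrences of $\gamma_j$. This instance has
polynomial size, and it has the same feasible assignments as $I$ because every
$w'_j$ is positive. If $\sigma$ and $\tau$ are feasible and
$I(\sigma)>I(\tau)$, then $z=u(\sigma)-u(\tau)$ satisfies
\[
 I'(\sigma)-I'(\tau)=(kB+1)\inn{w}{z}+\sum_{j=1}^k z_j\ge(kB+1)-kB>0\,.
\]
Hence every optimal assignment of $I'$ is optimal for $I$.
\end{proof}

\end{document}
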